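\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A sharp threshold for coloring distance graphs on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_{[1,b]}$ be the graph on $\mathbb{R}^2$ joining two points whenever their distance lies in $[1,b]$. We prove that $\chi(G_{[1,b]})\ge 13$ for every $b>2$. Neither number can be improved: twelve colors suffice for $b=2$, and thirteen suffice up to $b=\sqrt{19}/2$. This appears to be the first jump of the function $b\mapsto\chi(G_{[1,b]})$ to be located exactly. We also show that $\chi(G_{[1,b]})\ge 1.2578b^2+2.2533b+0.976$ for $b>2$. In particular, the chromatic number is $16$ for $2.562\le b\le 3\sqrt3/2$. The existence of such an interval was conjectured by Parts. The proofs use no computer search.\\
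keywords: coloring, distance graphs, Hadwiger--Nelson problem\\
MSC Classification 05C15, 05C10, 52C15
\end{abstract}

\section{Introduction}

Given $k$ colors, how long an interval of distances can be kept out of every color class of a coloring of the plane? The question extends the Hadwiger--Nelson problem, where only the distance $1$ is forbidden. For that problem seven colors suffice, de Grey \cite{deGrey} proved that five are necessary, and a recent preprint \cite{OpenAI} raises the lower bound to six.

Write $G_{[1,b]}$ for the graph on $\mathbb{R}^2$ whose edges are the pairs at a distance from $[1,b]$. Exoo \cite{Exoo} found a short range of $b$ with $\chi(G_{[1,b]})=7$. Chybowska-Sok\'o\l, Junosza-Szaniawski and W\k{e}sek widened it, and found a range with $9$ colors, by checking finite subsets of annuli with a computer. Their main theorem is the following. (The thresholds in the next two statements are rounded.)

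\begin{theorem}[Chybowska-Sok\'o\l, Junosza-Szaniawski, W\k{e}sek \cite{CJW}]\label{thm:CJW}\ \\
The number $\chi(G_{[1,b]})$ is at least $7$, $8$, $9$, $10$, $11$ when $b$ exceeds $1.28599$, $1.47145$, $1.71433$, $1.82843$, $2.01176$, respectively.
\end{theorem}

Voronov \cite{Voronov} later proved Exoo's conjecture that $\chi(G_{[1,b]})\ge7$ for all $b>1$. For more colors, the best bounds we know of were obtained by Parts with SAT solvers.

\begin{theorem}[Parts \cite{Parts}]\label{thm:Parts}\ \\
We have $\chi(G_{[1,b]})\ge k$ for $b>b_k$, where
\[
\begin{array}{c|ccccc}
k&8&9&10&11&12\\ \hline
b_k&1.387777&1.526316&1.764000&1.858032&1.941451
\end{array}
\]
\[
\begin{array}{c|cccc}
k&13&14&15&16\\ \hline
b_k&2.149463&2.331924&2.456210&2.618615
\end{array}
\]
\end{theorem}

Upper bounds come from tilings. We need three that use regular hexagons.

\begin{theorem}[Ivanov \cite{Ivanov}; see {\cite[Table 2]{CJW}}]\label{thm:Ivanov}\ \\
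The number $\chi(G_{[1,b]})$ is at most $12$ for $b\le2$, at most $13$ for $b\le\sqrt{19}/2$, and at most $16$ for $b\le3\sqrt3/2$.
\end{theorem}

Parts obtained intervals on which the chromatic number equals $7$, $8$, $9$, $12$ and $13$, and conjectured that there are also intervals for $14$, $15$ and $16$. Gaps remained between his intervals, so no coloring was known to reach the largest $b$ possible for its number of colors.

We close one of these gaps: \emph{twelve colors suffice if and only if $b\le2$} (Theorem~\ref{thm:main}). Thus the last item of Theorem~\ref{thm:CJW} holds with $13$ in place of $11$, on a larger range, and $b_{13}$ is replaced by its optimal value. We also give a quadratic lower bound for all $b>2$ (Theorem~\ref{thm:general}). It lowers $b_{14}$, $b_{15}$ and $b_{16}$, and proves the conjecture of Parts for $16$ colors.

\subsection{Our approach}

Instead of examining a particular finite graph, we average over a large square. For $b>2$ every color class splits into well separated pieces of diameter at most $1$, which we call tiles.

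Suppose for a moment that the tiles form an ordinary map. If three tiles with $d_1,d_2,d_3$ neighbors meet at a point, then they and their neighbors need $d_1+d_2+d_3-6$ colors. By Euler's formula, twelve colors force almost all tiles to be hexagons. This fixes the pattern of colors, and an inequality for six points then gives $b\le2$. Euler's formula was used in a related way by Thomassen \cite{Thomassen}, for seven colors and simply connected regions. Our tiles can be disconnected, and their intersection graph need not be planar. Most of Section~\ref{sec:lower} deals with this difficulty, by replacing Euler's formula with a rank estimate over $\mathbb{F}_2$.

In Section~\ref{sec:general} we compare two constraints: the tiles of one color form a sparse packing, while the tiles of all colors form a covering.

\section{Preliminaries}

Let $b>2$, and fix a proper coloring of $G_{[1,b]}$ with finitely many colors. No regularity of the coloring is assumed. Call two points equivalent if they have the same color and are at distance less than $1$. This relation is transitive, because two points of one color at distance less than $2$ are at distance less than $1$.

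\begin{definition}
The \emph{tiles} are the closures of the equivalence classes. Each tile has the color of its class, and different classes give tiles that are regarded as different. The graph $\Gamma$ has the tiles as vertices, two tiles being adjacent when they intersect.
\end{definition}

The tiles are compact, have diameter at most $1$, and cover the plane. Different tiles of one color are at distance at least $b$, so a bounded set meets finitely many tiles. Tiles joined in $\Gamma$ by a path with at most three edges are at Euclidean distance at most $2$. Hence:
\begin{description}
\item[($\ast$)] Different tiles at distance at most $3$ in $\Gamma$ have different colors.
\end{description}

A \emph{triangle} of a graph $H$ is a set of three pairwise adjacent vertices. The \emph{boundary} $\partial Z$ of a set $Z$ of triangles consists of the edges lying in an odd number of them. We identify sets with their indicator vectors over $\mathbb{F}_2$. By $N_H[X]$ we mean the vertex set $X$ together with all its neighbors.

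Put $\zeta=e^{i\pi/3}$. We view the triangular lattice $\TT=\mathbb{Z}+\mathbb{Z}\zeta$ as a graph with edges of length $1$, and write $B_R$ for its graph ball of radius $R$ about $0$.

The area of a set $X$ is $|X|$. For compact $X$, the perimeter of $\conv X$ is $L(X)$; it is the integral of the support function over the unit circle. A compact set of diameter at most $1$ satisfies $|X|\le\pi/4$ and $L(X)\le\pi$.

\section{A sharp lower bound for the chromatic number of $G_{[1,b]}$}\label{sec:lower}

The key lemma finds a large hexagonal pattern in any coloring with twelve colors.

\begin{lemma}\label{lem:patch}
Consider a proper $12$-coloring of $G_{[1,b]}$ with $b>2$. For every $D$ there are a finite subgraph $H$ of $\Gamma$ and a vertex $O$ of $H$ such that every vertex $v$ within distance $D$ of $O$ in $H$ has the following properties.
\begin{enumerate}
\item The neighbors of $v$ in $H$ induce a $6$-cycle in $H$.
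\item The three tiles of any triangle of $H$ containing $v$ have a common point.
\end{enumerate}
\end{lemma}

\begin{proof}
By ($\ast$), all degrees in $\Gamma$ are at most $11$. Let $Q=[0,n]^2$ with $n$ large.

\medskip\noindent\emph{Choice of $H$.}
By compactness, there is $\delta>0$ such that the tiles meeting any given subset of $Q$ of diameter less than $\delta$ have a common point. Triangulate $Q$ with mesh less than $\delta$, and label each vertex with a tile containing it. Let $Z_0$ be the sum modulo $2$ of the triples of labels of the small triangles with three different labels. Then $Z_0$ is a set of triangles of $\Gamma$, each with a common point. Its boundary $\gamma=\partial Z_0$ is the sum of the pairs of different consecutive labels along $\partial Q$. Only $O(n)$ tiles meet $\partial Q$, so $\gamma$ has $O(n)$ edges.

Consider the graph formed by the edges of the triangles of $Z_0$. Among its subgraphs in which $\gamma$ is the boundary of a set of triangles, let $H$ be one with the fewest edges and no isolated vertices. Fix a set $Z$ of triangles of $H$ with $\partial Z=\gamma$. Let $V$ and $E$ be the numbers of vertices and edges of $H$. By minimality each component of $H$ contains an edge of $\gamma$, so there are $O(n)$ components.

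Choose a point $x_T$ in each tile $T$, and draw $H$ with straight edges on these points. The edges have length at most $2$. Moving each vertex on $\partial Q$ to the point of its label displaces it by at most $1$. Thus the drawing of $\gamma$ has odd winding number about every point of $Q$ farther than $1$ from $\partial Q$. Every such point therefore lies in a drawn triangle of $Z$, and so within distance $2$ of a drawn vertex of $H$. This gives
\begin{equation}\label{eq:large}
V\ge (n-2)^2/(4\pi).
\end{equation}

\medskip\noindent\emph{A rank estimate.}
Let $\cC$ be the space of sets of triangles of $H$ with empty boundary. Let $\cC^\perp$ be the space of sets of triangles that meet every member of $\cC$ in an even number of elements. Its dimension is the rank of $\partial$, whose image lies in the cycle space of $H$. Hence
\begin{equation}\label{eq:rank}
\dim\cC^\perp\le E-V+O(n).
\end{equation}
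Call a triangle $t$ \emph{essential} if $\{t\}\in\cC^\perp$. An essential triangle lies in no $K_4$ of $H$, since the four triangles of a $K_4$ form a member of $\cC$. For an edge $e$, let $\mathcal{T}_e$ be the set of triangles of $H$ containing $e$. Let $m_e$ be its size and $a_e$ the number of its essential members. Note that $\mathcal{T}_e\in\cC^\perp$.

Let $e\notin\gamma$. No $C\in\cC$ agrees with $Z$ on $\mathcal{T}_e$, for otherwise $Z+C$ would allow us to delete $e$. By linear duality, some $S\subseteq\mathcal{T}_e$ belongs to $\cC^\perp$ and has odd intersection with $Z$. The set $\mathcal{T}_e$ has even intersection with $Z$. So $S$ and $\mathcal{T}_e\setminus S$ are nonempty members of $\cC^\perp$, and in particular $m_e\ge2$. Define the \emph{blocks} at $e$ as follows.
\begin{itemize}
\item If $a_e=0$, the blocks are $S$ and $\mathcal{T}_e\setminus S$.
\item If $0<a_e<m_e$, the only block is the set of inessential triangles in $\mathcal{T}_e$.
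\item If $a_e=m_e$, there is no block.
\end{itemize}
Edges of $\gamma$ get no blocks. Each block belongs to $\cC^\perp$ and contains no essential triangle, so it has at least two elements. Give a block of size $j$ the weight $j/(j+2)\ge1/2$, and let $w_e$ be the total weight of the blocks at $e$.

\begin{claim}\label{claim:rank}
$\dim\cC^\perp\ge\sum_e(a_e/3+w_e)$.
\end{claim}

To see this, number the vertices of $H$ uniformly at random. The \emph{height} of a triangle is the sum of the numbers of its vertices. Each block has a unique lowest triangle. A block of size $j$ at $e$ involves $j+2$ vertices; call it \emph{good} if the first of them is not an end of $e$. This has probability $j/(j+2)$.

In the lowest triangle of a good block at $e$, the edge $e$ joins the last two vertices. Blocks at the same edge are disjoint, so different good blocks have different lowest triangles. Given a nonempty family of good blocks, a triangle of least height in their union therefore belongs to exactly one of them. So the good blocks are linearly independent. They remain so when we add the singletons of the $\sum_e a_e/3$ essential triangles. Taking expectations proves the claim.

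\medskip\noindent\emph{Counting neighbors.}
Write $d_u$ for degrees in $H$, and put $s_e=(d_u+d_v)/2$ for $e=uv$. The three vertices of an essential triangle $t$ have no common neighbor. By inclusion--exclusion, $N_H[t]$ has $\sum_{e\subset t}(s_e-m_e)$ elements, and by ($\ast$) this is at most $12$. Summing over the essential triangles gives
\begin{equation}\label{eq:twelve}
\sum_e a_e(s_e-m_e-4)\le0.
\end{equation}
For $e=uv$ define
\[
\Psi_e=a_e(s_e-m_e+8)+\frac{36}{d_u}+\frac{36}{d_v}+36w_e-36.
\]
Since $\sum_{uv}(1/d_u+1/d_v)=V$, Claim~\ref{claim:rank} together with \eqref{eq:rank} and \eqref{eq:twelve} yields
\begin{equation}\label{eq:total}
\sum_e\Psi_e\le36\,(V-E+\dim\cC^\perp)\le O(n).
\end{equation}

For every edge we have $s_e-m_e+8\ge9$ and $36/d_u+36/d_v\ge72/s_e>0$. In particular $\Psi_e\ge-36$. Now let $e\notin\gamma$, and omit the subscript $e$.
\begin{itemize}
\item If $a=0$, then $w\ge1$, so $\Psi>0$.
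\item If $a=1$ and $m\ge7$, then $w\ge3/4$, so $\Psi>9+27-36=0$.
\item If $a=1$ and $m\le6$, then $w\ge1/2$, so $\Psi\ge s+72/s-16>0$.
\item If $2\le a<m$, then $\Psi>18+18-36=0$.
\item If $a=m\ge4$, then $\Psi>36-36=0$.
\item If $a=m=3$, then $\Psi\ge3s+72/s-21>0$.
\item If $a=m=2$, then $\Psi=(d_u-6)^2/d_u+(d_v-6)^2/d_v$.
\end{itemize}
Call $e$ \emph{regular} if $e\notin\gamma$, $a_e=m_e=2$ and $d_u=d_v=6$. Regular edges have $\Psi_e=0$, and all other edges outside $\gamma$ have $\Psi_e>0$. As the degrees are bounded, $\Psi_e$ takes values in a finite set independent of $n$. So by \eqref{eq:total} only $O(n)$ edges are not regular.

Each of these edges is within distance $D$ of a bounded number of vertices. By \eqref{eq:large}, for large $n$ there is a vertex $O$ such that all edges at every vertex $v$ within distance $D$ of $O$ are regular. The neighbors of such a vertex $v$ induce a $2$-regular graph on six vertices. That graph has no triangle, as the triangles at $v$ are essential, so it is a $6$-cycle.

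Finally, an edge $e$ at $v$ lies in a triangle of $Z_0$. We show that these triangles of $Z_0$ are the two triangles of $H$ at $e$. Since $e\notin\gamma$, it lies in at least two triangles of $Z_0$, so it is enough to know that $e$ lies in only two triangles of $\Gamma$. Lemma~\ref{lem:lattice} below, which assumes only property~1, shows this for every edge at $v$, provided property~1 holds within a fixed distance $D_0$ of $v$. Running the argument above with $D+D_0$ in place of $D$ therefore gives property~2 as well.
\end{proof}

\begin{lemma}\label{lem:lattice}
There is a constant $D_0$ with the following property. Consider a proper $12$-coloring of $G_{[1,b]}$ with $b>2$, a subgraph $H$ of $\Gamma$ and a vertex $O$ of $H$. Assume that the neighbors of every vertex within distance $D_0$ of $O$ in $H$ induce a $6$-cycle in $H$. Then:
\begin{enumerate}
\item Every edge of $H$ at $O$ lies in exactly two triangles of $\Gamma$.
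\item Let $P_j$, $j\in\mathbb{Z}_6$, be the neighbors of $O$ in cyclic order, and let $M_j\ne O$ be the other common neighbor of $P_j$ and $P_{j+1}$ in $H$. Then $M_j$ and $M_{j+3}$ are different tiles of the same color.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be a large absolute constant, and let $D_0$ be large compared with $R$. Realize the triangles of $H$ as unit equilateral triangles. Near $O$ they form a flat surface without cone points. Its exponential map at $O$ gives a map $\Phi$ from $B_{3R}$ to the vertices of $H$, with $\Phi(0)=O$, that takes $N_\TT[y]$ isomorphically onto $N_H[\Phi(y)]$ for all $y\in B_{3R-1}$. We do not yet know that $\Phi$ is injective.

For a lattice triangle $t\subset B_{3R-1}$, the set $\Phi(N_\TT[t])=N_H[\Phi(t)]$ has $18-6=12$ elements by inclusion--exclusion. The set $N_\TT[t]$ also has $12$ elements, and $N_\Gamma[\Phi(t)]$ has at most $12$ by ($\ast$). Therefore
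\begin{equation}\label{eq:bij}
\Phi\text{ maps }N_\TT[t]\text{ bijectively onto }N_\Gamma[\Phi(t)].
\end{equation}
Give each lattice point $y$ the color of $\Phi(y)$. Two points at lattice distance at most $3$ lie in a common set $N_\TT[t]$. So within $B_{3R-5}$, two different points at lattice distance at most $3$ have different colors.

\medskip\noindent\emph{The colors.}
Let $y\in B_{3R-7}$. The points at distance $2$ from $y$ form a $12$-cycle, in which six \emph{corners} $y+2\zeta^j$ alternate with six \emph{midpoints} $y+(1+\zeta)\zeta^j$. They avoid the seven colors of $N_\TT[y]$, so they use at most five colors. Points of one color are at least four steps apart on the cycle. Two midpoints four steps apart have lattice distance $3$. Hence a color appears at most three times, and it appears three times only on three alternate corners.

To color twelve points with five colors, two colors must appear three times each, and they fill the corners. The other three colors fill the midpoints, necessarily in opposite pairs. Thus $y+(1+\zeta)\zeta^j$ and $y-(1+\zeta)\zeta^j$ have the same color.

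It follows that on $B_{2R}$ the color depends only on the class modulo $\Lambda=2(1+\zeta)\TT$, a sublattice of index $12$. All twelve colors appear. So two points of $B_{2R}$ have the same color exactly when they are congruent modulo $\Lambda$.

\medskip\noindent\emph{The map $\Phi$ is injective on $B_4$.}
Suppose that $\Phi(x)=\Phi(x+\lambda)$, where $x,x+\lambda\in B_4$ and $\lambda\ne0$. Then $\lambda\in\Lambda$. Let $y,y'\in B_R$ be adjacent, with $\Phi(y)=\Phi(y+\lambda)$. The tiles $\Phi(y')$ and $\Phi(y'+\lambda)$ have the same color and a common neighbor, so they are equal by ($\ast$). By induction $\Phi(y)=\Phi(y+\lambda)$ for all $y\in B_R$. Hence $\Phi(B_R)$ has $O(R)$ elements.

On the other hand, by \eqref{eq:bij} every $\Gamma$-neighbor of $\Phi(y)$ is the image of a point within distance $2$ of $y$. So $\Phi(B_R)$ contains the ball of radius $R/2$ about $O$ in $\Gamma$. A segment of length at most $2$ meets at most twelve tiles, and these induce a connected subgraph of $\Gamma$. Thus, for each integer $j\ge1$, the tiles within $\Gamma$-distance $11j$ of $O$ cover a disk of radius $2j$, and there are at least $16j^2$ of them. With $j=\lfloor R/22\rfloor$ this is a contradiction for large $R$.

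\medskip
Assertion~2 follows, since after relabeling $M_j=\Phi((1+\zeta)\zeta^j)$. For assertion~1, let $y\in B_1$. The intersection of the sets $N_\TT[t]$ over the six triangles $t\ni y$ is $N_\TT[y]$. By \eqref{eq:bij} and injectivity, $N_\Gamma[\Phi(y)]=\Phi(N_\TT[y])$. So the ends of an edge of $H$ at $O$ have exactly two common neighbors in $\Gamma$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
We have $\chi(G_{[1,b]})\ge13$ if and only if $b>2$.
\end{theorem}

\begin{proof}
For $b\le2$ twelve colors suffice by Theorem~\ref{thm:Ivanov}. Suppose that they suffice for some $b>2$. Take $H$ and $O$ from Lemma~\ref{lem:patch} with $D=D_0$, and use the notation of Lemma~\ref{lem:lattice}. Choose
\[
q_j\in P_j\cap P_{j+1}\cap M_j\qquad(j\in\mathbb{Z}_6).
\]
Both $q_j$ and $q_{j+1}$ lie in $P_{j+1}$, so the vectors $e_j=q_{j+1}-q_j$ have length at most $1$. The points $q_j$ and $q_{j+3}$ lie in different tiles of one color, so $\|q_{j+3}-q_j\|\ge b$.

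What remains is the discrete Wirtinger inequality for a hexagon. Put $f_j=(e_j-e_{j+3})/2$, so that $\|f_j\|\le1$. As the $e_j$ sum to zero,
\[
q_3-q_0=f_0+f_1+f_2,\quad q_4-q_1=-f_0+f_1+f_2,\quad q_5-q_2=-f_0-f_1+f_2.
\]
Consequently
\[
3b^2\le\sum_{j=0}^2\|q_{j+3}-q_j\|^2=4\sum_{j=0}^2\|f_j\|^2-\|f_0-f_1+f_2\|^2\le12,
\]
which contradicts $b>2$.
\end{proof}

Theorems~\ref{thm:Ivanov} and~\ref{thm:main} give the following.

\begin{corollary}
For $b\in(2,\sqrt{19}/2]\approx(2,2.17945]$ we have $\chi(G_{[1,b]})=13$.
\end{corollary}

In view of Theorem~\ref{thm:Parts}, the chromatic number is now known on the whole interval $(b_{12},\sqrt{19}/2]$.

\section{Lower bounds for larger values of $b$}\label{sec:general}

\subsection{Tiles of one color}

Write $X^t$ for the open $t$-neighborhood of a set $X$. The next lemma is a version of Thue's circle packing theorem with a perimeter term, in the spirit of the inequalities of Groemer \cite{Groemer} and Oler \cite{Oler}. The radius $2r/\sqrt3$ is familiar from Fejes T\'oth's proof of Thue's theorem \cite{FT}. We need a statement that allows nonconvex sets.

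\begin{lemma}\label{lem:packing}
Let $b\ge17/8$, and put $r=b/2$, $\rho=2r/\sqrt3$ and $\eta=\frac{1}{3(b-1/8)}$. Let $T_1,\dots,T_m$ be nonempty compact sets of diameter at most $1$, at mutual distances at least $b$. Then
\[
\Big|\bigcup_iT_i^\rho\Big|\ge\sum_i\Big((1+\eta)|T_i|+rL(T_i)+2\sqrt3\,r^2-\frac{\pi\eta}4\Big).
\]
\end{lemma}

\begin{proof}
It suffices to prove the following two inequalities, the second for each $T=T_i$:
\begin{align}
\Big|\bigcup_iT_i^\rho\Big|&\ge\sum_i|T_i^r|+m(2\sqrt3-\pi)r^2,\label{eq:thue}\\
|T^r|&\ge|T|+rL(T)+\pi r^2-\eta\Big(\frac\pi4-|T|\Big).\label{eq:steiner}
\end{align}

\noindent\emph{Proof of \eqref{eq:thue}.}
Exhausting a countable dense subset of each $T_i$, we may assume that the $T_i$ are finite. Take $t\in(r,\rho)$ such that, among the circles of radius $t$ about their points, no two are tangent and no three are concurrent. This excludes finitely many $t$. Let $D_i$ be the closure of $T_i^t$, and let $U=\bigcup D_i$. Since $t>1$, each $D_i$ is a union of disks with a common interior point, and so is a topological disk. No point lies in three of the $D_i$, because any three points in a disk of radius $t$ include two at distance at most $t\sqrt3<b$.

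Call a corner of $\partial U$ \emph{mixed} if its two arcs come from different sets $D_i$, and let $J$ be the number of mixed corners. No $D_i$ contains another, as $t<b$. So the outer boundary of each component of $D_i\cap D_j$ has at least two mixed corners. By inclusion--exclusion, the Euler characteristic of $U$ satisfies $\mathrm{eu}(U)\ge m-J/2$.

Put $\alpha=\arccos(r/t)\in(0,\pi/6)$, and traverse $\partial U$ with $U$ on the left. Along an arc of length $\ell$ the tangent turns left by $\ell/t$. At a corner $z$ between arcs with centers $p,q$ it turns right by the angle $pzq$. At a mixed corner this angle is at least $\pi-2\alpha$. For a boundary curve of length $\ell$ with $j$ mixed corners we get
\[
\ell/t\ge\max\{0,\ j(\pi-2\alpha)\pm2\pi\}\ge(j\pm2)(\pi-6\alpha),
\]
with plus signs for an outer boundary and minus signs for a hole. For a hole, the last inequality is trivial if $j\le2$, and reduces to $4\alpha(j-3)\ge0$ otherwise. Summing over the curves, the length of $\partial U$ is at least
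\[
t\,(J+2\,\mathrm{eu}(U))(\pi-6\alpha)\ge m\,t\,(2\pi-12\alpha).
\]
Here $t(2\pi-12\alpha)$ is the length of the part of a circle of radius $t$ inside a concentric regular hexagon of inradius $r$. Integration over $t\in(r,\rho)$ proves \eqref{eq:thue}, since the sets $T_i^r$ are disjoint.

\medskip\noindent\emph{Proof of \eqref{eq:steiner}.}
Let $K=\conv T$. The set $\partial K\setminus T$ consists of open segments with ends in $T$, which we call \emph{gaps}. (If $K$ is a segment, count its two sides separately.) The gaps have lengths at most $1$ and total length at most $\pi$.

Place a gap at $(0,\ell)\times\{0\}$ with $K$ below it. For $0<x<\ell$, the set $T^r$ meets $\{x\}\times[0,r)$ in a segment $\{x\}\times[0,r-u(x))$. Put $\mu(x)=\min(x,\ell-x)\le1/2$. The disks about the ends of the gap show that
\[
u(x)\le r-\sqrt{r^2-\mu(x)^2}\le\frac{\mu(x)^2}{b-1/8}\le\frac{\mu(x)}4,
\]
where we used $\sqrt{r^2-1/4}\ge r-1/8$. Let $\Delta$ be the sum of $\int u$ over all gaps. This is the area of $K^r\setminus T^r$, so Steiner's formula gives
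\[
|T^r|=|K|+rL(T)+\pi r^2-\Delta,\qquad \Delta\le\sum\frac{\ell^3}{12(b-1/8)}\le\frac{\pi\eta}4.
\]
This proves \eqref{eq:steiner} if $|T|=0$.

Otherwise $K$ has inradius $\sigma\ge|K|/L(K)\ge|T|/\pi$. Joining the gaps to the center of an incircle gives triangles in $K$ with disjoint interiors. Their base angles have sines at least $\sigma$. Hence the triangle on our gap contains the points $(x,-y)$ with $0\le y\le\sigma\mu(x)$, and $\sigma\mu(x)\ge(4|T|/\pi)u(x)$. By the definition of $u$, no point $(x,-y)$ with $0\le y<u(x)$ lies in $T$. As $4|T|/\pi\le1$, we obtain $|K|-|T|\ge(4|T|/\pi)\Delta$. Therefore
\[
|K|-\Delta\ge|T|-\Big(1-\frac{4|T|}\pi\Big)\frac{\pi\eta}4,
\]
which gives \eqref{eq:steiner}.
\end{proof}

\subsection{Tiles of all colors}

For finite point sets, the following uncrossing statement is due to Capoyleas, Rote and Woeginger \cite{CRW}; see also \cite{MY}. We include a proof for convex sets.

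\begin{lemma}[after \cite{CRW}]\label{lem:uncross}
Let $A,B$ be compact convex sets of diameter at most $1$ whose interiors meet. Then $A\cup B$ can be covered by at most two compact convex subsets of $\conv(A\cup B)$ of diameter at most $1$, with total perimeter less than $L(A)+L(B)$.
\end{lemma}

\begin{proof}
Let $h_A,h_B$ be the support functions on the unit circle, with maximum $h^+$ and minimum $h^-$. The set $\conv(A\cup B)$ has perimeter $\int h^+\le L(A)+L(B)-L(A\cap B)$. So we may assume that its diameter exceeds $1$. Then the open set
\[
W=\{u:h_A(u)+h_B(-u)>1\}
\]
is nonempty. The function $f=h_A-h_B$ is positive on $W$ and negative on $-W$. Take a shortest arc, possibly a point, joining the closures of $W$ and $-W$. This arc and its antipode both avoid $W\cup(-W)$, and each contains a zero of $f$. These two zeros cut the circle into closed arcs $I,J$, and they separate $u$ from $-u$ for every $u\in W$. Define
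\[
A'=\{x:\langle x,u\rangle\le h^+(u)\text{ for }u\in I,\ \ \langle x,u\rangle\le h^-(u)\text{ for }u\in J\},
\]
and define $B'$ by exchanging $I$ and $J$.

We always have $h^+(u)+h^-(-u)\le1$, while $h^+(u)+h^+(-u)>1$ only for $u\in W\cup(-W)$. So $A'$ and $B'$ have diameter at most $1$. Both contain $A\cap B$, both lie in $\conv(A\cup B)$, and
\[
L(A')+L(B')\le\int(h^++h^-)=L(A)+L(B).
\]
For $x\in A\setminus B$, the directions $u$ with $\langle x,u\rangle>h_B(u)$ form an arc on which $f>0$. This arc lies inside $I$ or inside $J$, so $x\in A'\cup B'$. The same holds for $x\in B\setminus A$.

Next, $A'\setminus B'$ and $B'\setminus A'$ have disjoint convex hulls. Indeed, neither set meets the hull of the other. So if the hulls met, Kirchberger's theorem would give a convex quadrilateral $xyx'y'$ with $x,x'\in A'\setminus B'$ and $y,y'\in B'\setminus A'$. Some $u\in I$ satisfies $\langle x,u\rangle>h^-(u)\ge\max(\langle y,u\rangle,\langle y',u\rangle)$. Thus $x$ is the only vertex of the quadrilateral that is extreme in direction $u$. The same holds for $x'$ with a direction in $I$, and for $y,y'$ with directions in $J$. These four different directions alternate between $I$ and $J$ around the circle, which is impossible.

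Hence some line has $A'\setminus B'$ on one closed side and $B'\setminus A'$ on the other. Intersect $A'$ and $B'$ with the respective half-planes. Their union is unchanged. Since $A\cap B$ does not lie in a line, at least one of the two sets shrinks, and its perimeter strictly decreases.
\end{proof}

We use three classical facts about a convex $s$-gon $P$ of diameter at most $1$. First, $L(P)^2\ge4s\tan(\pi/s)|P|$, which is the isoperimetric inequality for polygons. Second, $|P|\le\frac s2\cos\frac\pi s\tan\frac\pi{2s}$, by Reinhardt \cite{Reinhardt}. Third, $|P|\le0.674981\ldots<0.675$ when $s=6$, by Graham \cite{Graham}.

\begin{lemma}\label{lem:cover}
If compact sets $T_1,\dots,T_N$ of diameter at most $1$ cover a square $Q$, then
\[
N\ge1.4524\,|Q|\qquad\text{and}\qquad N+\sum_iL(T_i)\ge5.959\,|Q|.
\]
\end{lemma}

\begin{proof}
Replace $T_i$ by $Q\cap\conv T_i$. By the Blaschke selection theorem, among the covers of $Q$ by at most $N$ compact convex subsets of diameter at most $1$ there is one of least total perimeter. It suffices to treat this cover. Discard its members with empty interior; the rest still cover $Q$. By Lemma~\ref{lem:uncross} their interiors are disjoint, so they are convex polygons tiling $Q$. Let $s_i$ be their numbers of sides.

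At any point, the polygon angles with that vertex have average at most $2\pi/3$. Hence $\sum(s_i-2)\pi\le\frac{2\pi}3\sum s_i$, that is, $\sum(s_i-6)\le0$. Since $1/0.6885>1.4524$, the lemma follows by summing the two inequalities
\begin{align}
|P|&\le0.6885+0.0313\,(s-6),\label{eq:area}\\
5.959\,|P|&\le L(P)+1+0.174\,(s-6),\label{eq:perim}
\end{align}
which we now verify for every convex $s$-gon $P$ of diameter at most $1$.

For $s\le9$, let $p_s=2\sqrt{s\tan(\pi/s)}$ and let $A_s$ be Reinhardt's bound, except that $A_6=0.675$. For $s\ge10$, let $p_s=2\sqrt\pi$ and $A_s=\pi/4$. Then $|P|\le A_s$ and $L(P)\ge p_s\sqrt{|P|}$. The values are as follows; note that $p_s\sqrt{A_s}=2s\sin\frac\pi{2s}$ for $s\le9$, $s\ne6$.
\[
\begin{array}{|c|c|c||c|c|c|}
\hline
s&A_s\le&p_s\sqrt{A_s}\ge&s&A_s\le&p_s\sqrt{A_s}\ge\\ \hline
3&0.43302&3&7&0.71975&3.11529\\
4&0.58579&3.06146&8&0.73509&3.12144\\
5&0.65717&3.09016&9&0.74562&3.12566\\
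6&0.675&3.05827&\ge10&0.78540&3.14159\\ \hline
\end{array}
\]
Inequality \eqref{eq:area} can be read from the table. The function
\[
x\mapsto p_s\sqrt x+1+0.174\,(s-6)-5.959\,x
\]
is concave and positive at $0$, and by the table it is positive at $A_s$. This proves \eqref{eq:perim}.
\end{proof}

\subsection{A general bound}

\begin{theorem}\label{thm:general}
For every $b>2$ we have
\[
\chi(G_{[1,b]})\ge1.2578\,b^2+2.2533\,b+0.976.
\]
\end{theorem}

\begin{proof}
For $b<17/8$ the right side is less than $13$, and Theorem~\ref{thm:main} applies. Let $b\ge17/8$, and take $r,\rho,\eta$ as in Lemma~\ref{lem:packing}, so that $r>1$ and $\eta\le1/6$. Given a proper $k$-coloring, let $T_1,\dots,T_N$ be the tiles meeting $[0,n]^2$. Their areas sum to at least $n^2$. Applying Lemma~\ref{lem:packing} to each color and adding, we get
\[
k(n+2+2\rho)^2\ge(1+\eta)n^2+r\Big(N+\sum_iL(T_i)\Big)+\Big(2\sqrt3\,r^2-r-\frac{\pi\eta}4\Big)N.
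\]
The last coefficient is positive. Apply Lemma~\ref{lem:cover} and let $n\to\infty$ to obtain
\begin{align*}
k&\ge1+\eta+5.959\,r+1.4524\Big(2\sqrt3\,r^2-r-\frac{\pi\eta}4\Big)\\
&\ge1.2578\,b^2+2.2533\,b+1-0.141\,\eta.
\end{align*}
Finally, $0.141\,\eta<0.024$.
\end{proof}

Evaluating the polynomial, and using Theorem~\ref{thm:Ivanov}, gives the following.

\begin{corollary}\
\begin{enumerate}
\item The number $\chi(G_{[1,b]})$ is at least $14$, $15$, $16$, $17$ when $b$ is at least $2.324$, $2.445$, $2.562$, $2.675$, respectively.
\item For $b\in[2.562,\,3\sqrt3/2]\approx[2.562,\,2.59808]$ we have $\chi(G_{[1,b]})=16$.
\end{enumerate}
\end{corollary}

\section{Conclusions}

The hexagonal $12$-coloring is optimal: no $12$-coloring, measurable or not, works for a larger $b$. For large $b$, hexagonal colorings use $(4/3+o(1))b^2$ colors \cite{CJW}, about $6\%$ more than the bound of Theorem~\ref{thm:general}. This gap cannot be removed by putting the constants of the regular hexagon into Lemma~\ref{lem:cover}. Tolmachev \cite{Tolmachev} has constructed tilings by sets of diameter $1$ whose mean area is larger than that of the regular hexagon.

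We have not improved the thresholds $b_8,\dots,b_{12}$ of Theorem~\ref{thm:Parts}. They lie below $2$, where a color class need not split into tiles, and both of our arguments depend on that splitting. In particular, we leave open the analogues of Theorem~\ref{thm:main} for the hexagonal colorings with seven and nine colors.

\begin{problem}
Is $\chi(G_{[1,b]})\ge8$ for all $b>\sqrt7/2$? Is $\chi(G_{[1,b]})\ge10$ for all $b>\sqrt3$?
\end{problem}

\end{document}
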